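# A short proof of the Sui–Sun existence theorems for the asymptotic Plateau problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of both theorems of Sui and Sun on smooth complete graphs of prescribed $\sigma_k$-curvature in hyperbolic space. We approximate by periodic graphs, so no boundary estimates are needed. We build the test functions from linear functions of the hyperboloid model, which reduces the interior curvature estimate to a short computation. Several hypotheses of the original theorems turn out to be unnecessary.

## 1. Introduction

Let $\mathbb H^{n+1}=\{(x,t):x\in\mathbb R^n,\ t>0\}$, $n\ge2$, with metric $t^{-2}(dx^2+dt^2)$. Fix $1\le k\le n$, and let $f=\sigma_k^{1/k}$ on the cone $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$. For a positive $C^2$ function $u$, let $\kappa[u]$ be the hyperbolic principal curvatures of its graph with respect to the upward normal. Call $u$ *admissible* if $\kappa[u]\in\Gamma_k$. For $k=n$ this means that the graph is strictly locally convex.

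Given a bounded domain $\Omega\subset\mathbb R^n$ and $0<\psi\in C^\infty(\mathbb H^{n+1})$, we seek an admissible $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ with
$$f(\kappa[u])=\psi(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
Its graph is closed in $\mathbb H^{n+1}$, hence complete. A *subsolution* is an admissible $\underline u\in C^2(\Omega)\cap C(\overline\Omega)$ with $f(\kappa[\underline u])\ge\psi(x,\underline u)$ in $\Omega$ and $\underline u=0$ on $\partial\Omega$. We call $\psi$ *monotone* if $\psi/t$ is nondecreasing in $t$, that is, if $\partial_t\psi\ge\psi/t$.

### Known results

Sui and Sun [SS2] proved the following two theorems. In both, $\partial\Omega$ is smooth, and there is a $C^4$ subsolution $\underline u$ whose low level sets are regular.

**Theorem A.** *Let $k=n$. Suppose that some $v\in C^2(\Omega)\cap C(\overline\Omega)$ with locally convex graph satisfies $f(\kappa[v])=0$ in $\Omega$ and $v=0$ on $\partial\Omega$. Then (1) has a solution $u\ge\underline u$.*

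**Theorem B.** *Let $k<n$, let $\Omega=\{|x|<R\}$, and let $\psi$ be monotone. Suppose that $-\lambda(D^2\underline u)\in\Gamma_{k+1}$ near $\partial\Omega$ and that the compatibility conditions of [SS1] hold. Then (1) has a unique solution, and $u\ge\underline u$.*

Their proof takes solutions of approximating Dirichlet problems, and gradient bounds for them, from [S, SS1]. It then proves a separate Pogorelov estimate for each theorem. H. Jiao and Y. Jiao [JJ, §6] improved Theorem B with another Pogorelov estimate, again relying on the Dirichlet theory and gradient bounds of [SS1]. For constant $\psi$, see [GSX] and the recent papers [MY, W].

### What is new

Call $V\in C(\overline\Omega)$ a *roof* if

- $V$ is locally convex in $\Omega$ and $V=|x|^2$ on $\partial\Omega$;
- near each $x_0\in\Omega$ there is a $C^2$ function $P\ge V$ with $P(x_0)=V(x_0)$ and $\operatorname{rank}D^2P(x_0)<k$.

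Convexity of $V$ forces $D^2P(x_0)\ge0$.

**Theorem 1.** *Suppose that $\Omega$ has a roof and that (1) has a subsolution $\underline u$. If $k=n$ or $\psi$ is monotone, then (1) has an admissible solution $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ with $u\ge\underline u$. If $\psi$ is monotone, the solution is unique.*

Theorem B follows with $V=P=R^2$. Theorem A follows with $V=P=v^2+|x|^2$, whose Hessian is nonnegative and singular by (2) below. In §6 we also deduce the following.

**Corollary 2.** *(a) If $k=n$ and $\partial\Omega$ is $C^2$, a subsolution alone suffices for existence. (b) If $\Omega$ is a ball and $\psi$ is monotone, then (1) has a unique admissible solution for every $k$, with no further hypothesis.*

The main contribution is the proof, which is simpler in two ways.

1. **One curvature estimate serves both theorems.** Its test function has a fixed exponent and no exponential factor. There are no large parameters to balance and no case distinction on the smallest curvature. Lemma 4 and Proposition 6 replace the estimates in §§2–3 of [SS2].
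2. **No Dirichlet problem is solved.** Lemma 5 and §5 replace everything that [SS2] takes from [S, SS1], including the boundary second derivative estimates.

We use no result of [S, SS1, SS2, JJ]. Apart from linear elliptic theory and the Gauss–Codazzi equations, we quote only the standard facts (F1)–(F3) below.

Several ideas come from earlier work. Cutting off with a solution of the homogeneous equation is due to Trudinger and Urbas [TU], and is used in [SS2]. Lemma 4 streamlines the method of Sheng, Urbas and Wang [SUW], with a weight of the type used in [CNS2]. A related sorting of principal directions appears in [Z]. Lemma 5 is in the spirit of Korevaar [K]. For closed graphs in warped products, see [ABL]. Penalization and monotone iteration are classical.

## 2. Preliminaries

We apply $f$ and $\Gamma_k$ to symmetric matrices through their eigenvalues. Write $f_i=\partial f/\partial\kappa_i$ and $f_0=f(1,\dots,1)$. The largest entry of $\kappa$ is always $\kappa_1$.

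**(F1)** (See [CNS1].) On $\Gamma_k$, $f$ is concave and homogeneous of degree one, with $f_i>0$. It vanishes on $\partial\Gamma_k$. If $A\in\Gamma_k$ and $B\ge A$, then $B\in\Gamma_k$ and $f(B)\ge f(A)$, strictly if $B>A$. Deleting the $i$th entry of $\kappa\in\Gamma_k$ gives a vector $(\kappa|i)\in\Gamma_{k-1}$. For $k\ge2$, Maclaurin's inequality $\sigma_k\le C\sigma_{k-1}^{k/(k-1)}$ holds on $\Gamma_k$.

**(F2)** (See [A, G].) At the matrix $\operatorname{diag}(\kappa)$, $\kappa\in\Gamma_k$, every symmetric $B$ satisfies
$$-D^2f(B,B)\ge2\sum_{\kappa_i<\kappa_1}\frac{f_i-f_1}{\kappa_1-\kappa_i}B_{1i}^2,$$
and each term of the sum is nonnegative.

**(F3)** Let $u$ be a smooth admissible solution of $f(\kappa[u])=\varphi(x,u)$, with $\varphi$ smooth. Bounds for $u$, $1/u$, $|Du|$, $\kappa_1$, $1/\varphi$ and $\|\varphi\|_{C^2}$ give an interior $C^{2,\alpha}$ bound for $u$. This is the Evans–Krylov theorem [GT, Theorem 17.14]. It applies because $|\kappa_i|\le n\kappa_1$, so that $D^2u$ is bounded and $\kappa$ stays in a compact subset of $\Gamma_k$. Schauder theory then gives higher estimates, and smoothness of admissible $C^{2,\alpha}$ solutions.

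### Comparison

Put $U=u^2+|x|^2$, and define $\underline U$ and $U_j$ from $\underline u$ and $u_j$ in the same way. Let $w=\sqrt{1+|Du|^2}$ and $\gamma=(I+Du\otimes Du)^{-1/2}$. The curvatures $\kappa[u]$ are the eigenvalues of
$$A[u]=\frac1w\,(I+u\,\gamma D^2u\,\gamma)=\frac1{2w}\,\gamma D^2U\gamma. \tag{2}$$
In particular, positive constants have $f(\kappa)=f_0$. If $B\ge0$, then $\gamma B\gamma$ has the same eigenvalues as $B^{1/2}\gamma^2B^{1/2}\le B$. So, for admissible $u$,
$$D^2U\le B,\quad B\ge0\quad\Longrightarrow\quad 0<f(\kappa[u])\le f(B). \tag{3}$$

Hence $\underline U-V$ has no maximum in $\Omega$: at such a point (3) would apply with $B=D^2P$, for which $f(B)=0$. Therefore
$$\underline u\le v:=\sqrt{V-|x|^2}\ \text{ in }\overline\Omega,\qquad v=0\ \text{ on }\partial\Omega .$$

**Lemma 3.** *Let $\varphi$ be monotone, and let $u_1,u_2$ be admissible near $x_0$. If $f(\kappa[u_1])\ge\varphi(x,u_1)$ and $f(\kappa[u_2])\le\varphi(x,u_2)$ at $x_0$, then $u_1-u_2$ does not have a positive local maximum at $x_0$.*

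*Proof.* At such a maximum, (2) gives $A[u_1]/u_1<A[u_2]/u_2$. Hence $\varphi(x_0,u_1)/u_1<\varphi(x_0,u_2)/u_2$, although $u_1>u_2$. ∎

This proves the uniqueness in Theorem 1.

### Identities on the graph

Let $u$ be a smooth admissible solution of $f(\kappa[u])=\varphi(x,u)$. Let $N$ be the upward unit normal of its graph, $h$ the second fundamental form, and $\bar\nabla$ the connection of $\mathbb H^{n+1}$. Here and in §3 we use an orthonormal frame that diagonalizes $h$ at the point considered, and write covariant derivatives on the graph as subscripts. Set
$$L=\sum f_i\nabla_{ii},\qquad \mathcal F=\sum f_i,\qquad Q=\sum f_i\kappa_i^2 .$$
By homogeneity, $\sum f_i\kappa_i=\varphi$.

Call $\ell$ *linear* if it lies in the span of $1/t$, $x_1/t,\dots,x_n/t$ and $(|x|^2+t^2)/t$. These are the linear functions of the hyperboloid model, so $\bar\nabla^2\ell$ equals $\ell$ times the metric. On the graph this gives
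$$\ell_{ij}=\ell\,\delta_{ij}+(N\ell)\,h_{ij},\qquad L\ell=\ell\mathcal F+\varphi\,N\ell. \tag{4}$$
Let
$$\rho=1/t,\qquad \omega=-N\rho=1/(uw).$$
Any function $g(x,t)$ has $\langle\bar\nabla g,\bar\nabla\rho\rangle=-\partial_tg$, so
$$\sum g_i\rho_i=-\partial_tg+\omega\,Ng. \tag{5}$$
The Weingarten equation gives $\omega_i=\sum_jh_{ij}\rho_j$. Differentiating again and using the Codazzi equation and (4), we get $L\omega=\sum\varphi_i\rho_i+\rho\varphi-\omega Q$. By (5),
$$\omega_i=\kappa_i\rho_i,\qquad L\omega=-\omega Q+\omega\,N\varphi-(\partial_t\varphi-\varphi/t). \tag{6}$$

## 3. Two estimates

Let $u\in C^\infty(\overline D)$ be an admissible solution of $f(\kappa[u])=\varphi(x,u)$ in one of two settings.

- **Periodic.** $D$ is a flat torus and $\eta=1/t$.
- **Local.** $D\subset\mathbb R^n$ is bounded and open, $W$ is locally convex near $\overline D$, and $\eta=(W(x)-|x|^2-t^2)/t$. On the graph, $\eta>0$ over $D$ and $\eta=0$ over $\partial D$.

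In this section, positive constants $c,C$ depend only on $n$, $k$ and bounds for $u$, $1/u$, $\varphi$, $1/\varphi$ and $|\bar\nabla\varphi|$ on the graph. In the local setting they also depend on bounds for $|x|$, $|W|$ and the slopes of $W$ on $D$.

We will maximize a positive power of $\eta$ times a positive function. The maximum is attained over a point of $D$. In the local setting, replace $W$ by a supporting affine function at that point. This does not increase $\eta$ nearby and does not change it at the point, so the point remains a local maximum. **Thus in both settings we may take $\eta$ to be linear.** At the maximum point, the formula for $\eta$ and (4) give
$$\eta+|\bar\nabla\eta|\le C,\qquad -\partial_t\eta\ge c,\qquad L\log\eta\ge\mathcal F-\frac C\eta-\sum f_i\frac{\eta_i^2}{\eta^2}. \tag{7}$$

**Lemma 4 (curvature).** *Suppose $|\bar\nabla^2\varphi|\le S$ on the graph. Then $\eta^3\kappa_1\le C(1+\sqrt S)$, where $C$ depends also on $\sup|Du|$ but not on $S$.*

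*Proof.* Choose $a>0$ with $2a\le\omega\le1/a$, and consider a maximum point of
$$\frac{\eta^3\kappa_1}{\omega-a}.$$
Extend a principal frame by parallel transport along geodesics from this point. Then $\log h_{11}-\log(\omega-a)+3\log\eta$ has a local maximum there. Put
$$z_i=\frac{h_{11i}}{\kappa_1},\qquad p_i=\frac{\omega_i}{\omega-a},\qquad q_i=-\frac{3\eta_i}\eta,\qquad\text{so that}\quad z_i=p_i+q_i .$$

The Gauss and Codazzi equations give $h_{11ii}=h_{ii11}+(\kappa_1\kappa_i-1)(\kappa_1-\kappa_i)$. Differentiate the equation twice, and use (F2) and $\varphi_{11}\ge-S-C\kappa_1$. This yields
$$L\log h_{11}\ge\varphi\kappa_1-\frac S{\kappa_1}-C-Q-\mathcal F+\sum(d_i-f_i)z_i^2 ,$$
where $d_i=2\kappa_1(f_i-f_1)/(\kappa_1-\kappa_i)\ge0$ if $\kappa_i<\kappa_1$, and $d_i=0$ otherwise.

By (6), $\sum f_ip_i^2\le CQ$. So, again by (6), there is a controlled $\delta>0$ with
$$-L\log(\omega-a)\ge(1+a^2)Q+\sum f_ip_i^2-C\ge(1+\delta)\Big(Q+\sum f_ip_i^2\Big)-C .$$
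Add these two inequalities to three times the last inequality of (7), and drop the term $2\mathcal F>0$:
$$0\ge\varphi\kappa_1-\frac S{\kappa_1}-\frac C\eta+\delta Q+\sum E_i,\qquad E_i=(d_i-f_i)z_i^2+(1+\delta)f_ip_i^2-\tfrac13f_iq_i^2 .$$

If $f_i\kappa_1^2>16Q$, the definition of $Q$ gives $f_1<f_i/16$ and $|\kappa_i|<\kappa_1/4$. Hence $d_i\ge\frac32f_i$, and
$$E_i\ge f_i\Big(\tfrac12z_i^2+p_i^2-\tfrac13(z_i-p_i)^2\Big)=\tfrac16f_i(z_i+2p_i)^2\ge0 .$$
If $f_i\kappa_1^2\le16Q$, use $z_i^2\le(1+\delta)p_i^2+(1+\delta^{-1})q_i^2$ to get
$$E_i\ge-(2+\delta^{-1})f_iq_i^2\ge-\frac{CQ}{(\eta\kappa_1)^2}.$$
Therefore
$$0\ge\Big(\varphi\kappa_1-\frac S{\kappa_1}-\frac C\eta\Big)+\Big(\delta-\frac C{(\eta\kappa_1)^2}\Big)Q .$$
One of the two brackets is nonpositive. Either way, $\eta\kappa_1\le C(1+\sqrt S)$ at the maximum point, and the lemma follows. ∎

**Lemma 5 (gradient).** *If $\varphi$ is monotone, then $\eta^b|Du|\le C$, where $b\ge2$ depends on the same data as $C$.*

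*Proof.* First we show that
$$\kappa_i\le1\quad\Longrightarrow\quad f_i\ge c. \tag{8}$$
This is clear for $k=1$. For $k\ge2$, let $s=\sigma_{k-1}(\kappa|i)>0$. Either $\sigma_k(\kappa|i)\le0$ or Maclaurin's inequality applies to $(\kappa|i)$. So
$$\varphi^k=\kappa_is+\sigma_k(\kappa|i)\le s+Cs^{k/(k-1)} .$$
This bounds $s$, and hence $f_i=s/(k\varphi^{k-1})$, from below.

At a maximum point of $\eta^b/\omega$ we have $b\eta_i/\eta=\omega_i/\omega=\kappa_i\rho_i/\omega$. Monotonicity and (6) give $L\omega\le C\omega$. With (7),
$$0\ge L(b\log\eta-\log\omega)\ge(b^2-b)\sum f_i\frac{\eta_i^2}{\eta^2}-\frac{Cb}\eta .$$
So $(b-1)\sum f_i\eta_i^2\le C_1$, with $C_1$ independent of $b$.

Suppose $\omega\le\varepsilon\eta$ at this point. For small $\varepsilon$, (5) and (7) give $\sum\eta_i\rho_i\ge c$. Decreasing $c$, we find an index $i$ with $\eta_i\rho_i\ge c$ and, since $|\rho_i|\le C$, with $|\eta_i|\ge c$. For this index,
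$$\kappa_i=b\,\frac\omega\eta\,\frac{\eta_i^2}{\eta_i\rho_i}\le Cb\varepsilon\le1$$
if $\varepsilon=\varepsilon(b)$ is small enough. By (8), $f_i\eta_i^2\ge c_1$, with $c_1>0$ independent of $b$. This is a contradiction for $b=2+C_1/c_1$.

Hence $\eta/\omega\le1/\varepsilon$ at the maximum point, and so $\eta^buw\le C$ everywhere. ∎

## 4. Compactness

Assume the hypotheses of Theorem 1.

**Proposition 6.** *Let $(u_j)$ be a sequence such that, for each compact $K\subset\Omega$ and all large $j$, $u_j$ is smooth and admissible near $K$ and satisfies on $K$:*

*(a) $\underline u\le u_j\le v+o(1)$, uniformly as $j\to\infty$;*

*(b) $f(\kappa[u_j])\ge\psi(x,u_j)$, with equality wherever $u_j<v$.*

*Then a subsequence converges in $C^\infty_{\rm loc}(\Omega)$ to an admissible solution $u\ge\underline u$ of (1).*

*Proof.* **Separation from the roof.** Fix $x_0\in\Omega$, and let $P$ be as in the definition of a roof. On a small closed ball $\overline{B_r}(x_0)$ we have $f(\kappa[u_j])\ge c_0>0$ for large $j$. Since $\operatorname{rank}D^2P(x_0)<k$, there is $\tau>0$ with $f(D^2P(x_0)+3\tau I)<c_0$. Shrink $r$ so that $D^2P\le D^2P(x_0)+\tau I$ on the ball.

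By (3), $U_j-P-\tau|x-x_0|^2$ has no interior maximum in the ball. On the boundary, $U_j\le V+o(1)\le P+o(1)$. Hence
$$U_j\le P+\tau|x-x_0|^2-\tau r^2+o(1)\quad\text{in }B_r(x_0).$$
As $P(x_0)=V(x_0)$, we get $V-U_j\ge\tau r^2/2$ on a fixed neighbourhood of $x_0$ for large $j$. So for each compact $K\subset\Omega$ there is $\mu>0$ with $V-U_j\ge2\mu$ on $K$ for large $j$.

**Estimates.** Set
$$K'=\{V-\underline U\ge\mu\},\qquad D_j=\{x\in K':V-U_j>\mu\}.$$
The set $K'$ is a compact subset of $\Omega$, independent of $j$. Since $U_j\ge\underline U$, the set $D_j$ is open and contains $K$, and $V-U_j=\mu$ on $\partial D_j$. By (b), $u_j$ solves $f(\kappa[u_j])=\psi(x,u_j)$ on $D_j$. So we are in the local setting of §3 with $W=V-\mu$. The constants are independent of $j$, and $\eta\ge\mu/u_j$ on $K$.

If $\psi$ is monotone, Lemma 5 bounds $|Du_j|$ on $K$. If $k=n$, such a bound holds because the $U_j$ are locally convex and locally uniformly bounded, and $u_j\ge\underline u>0$. As $K$ was arbitrary, the gradients are also bounded on $K'$. Lemma 4 now bounds the curvatures on $K$.

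By (F3) and a diagonal argument, a subsequence converges in $C^\infty_{\rm loc}(\Omega)$ to an admissible solution $u$ of the equation. Since $\underline u\le u\le v$, it extends continuously by zero to $\partial\Omega$. ∎

The Dirichlet approximations used in [SS2] satisfy (a) and (b). With the inputs of that paper, Theorems A and B are therefore already proved. We now dispense with those inputs.

## 5. Periodic approximation

Place $\overline\Omega$ inside an open cube, and identify opposite faces to get a flat torus $\mathbb T$.

**Lemma 7.** *Let $\varphi>0$ be smooth on $\mathbb T\times(0,\infty)$, and let $0<m<M$. Suppose that*
$$\varphi(\cdot,m)\le f_0\le\varphi(\cdot,M),\qquad \underline u\le M,\qquad f(\kappa[\underline u])\ge\varphi(x,\underline u)\ \text{ wherever }\underline u>m .$$
*If $\varphi$ is monotone or $k=n$, then $f(\kappa[u])=\varphi(x,u)$ has a smooth admissible solution on $\mathbb T$ with $m\le u\le M$, and $u\ge\underline u$ in $\Omega$.*

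*Proof.* **Monotone $\varphi$.** Use the continuity method with the monotone functions $\varphi_s=s\varphi+(1-s)f_0t/M$, $0\le s\le1$. At $s=0$, $u\equiv M$ is a solution. Comparison with constants (Lemma 3) gives $m\le u\le M$ for every admissible solution. Lemmas 5 and 4 in the periodic setting, together with (F3), give closedness.

For openness, write the equation as $f(A[u]/u)-\varphi_s(x,u)/u=0$. By (2) and monotonicity, its linearization is elliptic with strictly negative zeroth-order coefficient. It is therefore invertible from $C^{2,\alpha}(\mathbb T)$ to $C^\alpha(\mathbb T)$.

So there is a solution at $s=1$. Since $\underline u=0$ on $\partial\Omega$ and $u\ge m$, Lemma 3 gives $u\ge\underline u$.

**General $\varphi$, with $k=n$.** Choose $\Lambda\ge1$ so that $\varphi/t^\Lambda$ is nonincreasing in $t$ on $[m,M]$. Starting from $u_0=M$, we construct smooth admissible functions with
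$$m\le u_l\le M,\qquad u_l\ge\underline u\ \text{ in }\Omega,\qquad f(\kappa[u_l])\le\varphi(x,u_l).$$
Given $u_l$, put
$$\varphi^l(x,t)=\varphi(x,u_l(x))\,\big(t/u_l(x)\big)^\Lambda .$$
This function is monotone. It is at most $\varphi$ for $m\le t\le u_l(x)$, and at least $\varphi$ for $u_l(x)\le t\le M$. So the first part applies to $\varphi^l$, and we call the solution $u_{l+1}$. Lemma 3 gives $u_{l+1}\le u_l$. Hence $f(\kappa[u_{l+1}])=\varphi^l(x,u_{l+1})\le\varphi(x,u_{l+1})$, which completes the induction.

Lifted to $\mathbb R^n$, the functions $u_l^2+|x|^2$ are convex and locally uniformly bounded, so $|Du_l|\le C$. Thus on $\mathbb T\times[m,M]$ the $\varphi^l$ are bounded in $C^1$ and bounded away from zero. Their second derivatives are at most $C(1+\max|D^2u_l|)$. Lemma 4 gives
$$\max|D^2u_{l+1}|\le C\,(1+\max|D^2u_l|)^{1/2}.$$
So $(u_l)$ is bounded in $C^2$, and by (F3) in $C^{2,\alpha}$. Being decreasing, the whole sequence converges in $C^2$. Its limit is the required solution, and is smooth by (F3). ∎

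**Proof of Theorem 1.** Extend $v$ by zero to a continuous function on $\mathbb T$. Replace $\psi$ by $\zeta\psi+(1-\zeta)t$, where $0\le\zeta(x)\le1$ is a smooth cutoff supported in the open cube and equal to $1$ on $\overline\Omega$. This defines $\psi$ on $\mathbb T\times(0,\infty)$, leaves (1) unchanged, and preserves positivity and monotonicity.

We penalize the region above $v$. Take a smooth $\chi_0\ge0$ on $\mathbb T\times\mathbb R$ whose zero set is the closed set $\{t\le v(x)\}$, and let $\chi(x,t)=\int_0^t\chi_0(x,s)\,ds$. Then $\chi$ is nondecreasing in $t$, and positive exactly where $t>v(x)$. Set
$$\varphi_j(x,t)=\theta_j(t)\,\psi(x,t)+j\,t\,\chi(x,t).$$
To define $\theta_j$, first pick $0<m_j<1/j$ with $jm_j\chi(\cdot,m_j)\le f_0/2$. Then take a smooth nondecreasing $\theta_j:(0,\infty)\to(0,1]$ with $\theta_j=1$ on $[1/j,\infty)$ and $\theta_j(m_j)\psi(\cdot,m_j)\le f_0/2$.

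Fix $M>\max v$. For large $j$ we have $\varphi_j(\cdot,m_j)\le f_0\le\varphi_j(\cdot,M)$. Since $\underline u\le v$, we have $\varphi_j(x,\underline u)\le\psi(x,\underline u)$. If $\psi$ is monotone, so is $\varphi_j$. Lemma 7 therefore gives solutions $u_j\le M$ of $f(\kappa[u_j])=\varphi_j(x,u_j)$ on $\mathbb T$, with $u_j\ge\underline u$ in $\Omega$.

We check the hypotheses of Proposition 6. On a compact subset of $\Omega$ we have $u_j\ge\underline u>1/j$ for large $j$, so (b) holds.

For (a), let $\varepsilon>0$, and choose a smooth $g$ on $\mathbb T$ with $v<g<v+\varepsilon$. At a positive maximum of $u_j-g$ we would have $D^2u_j\le D^2g$. By (2), this gives
$$j\,g\,\chi(x,g)\le\varphi_j(x,u_j)=f(\kappa[u_j])\le f_0\,(1+M\max|D^2g|).$$
This is impossible for large $j$, because $g\,\chi(\cdot,g)$ has a positive minimum on $\mathbb T$. So $u_j\le v+\varepsilon$ for large $j$, which proves (a). Proposition 6 now gives the solution. ∎

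## 6. Proof of Corollary 2

This section is not needed for Theorems A and B.

**(a)** We construct a roof. On the convex hull of $\partial\Omega$, which contains $\overline\Omega$, define the convex envelope
$$V(x)=\min\Big\{\sum\lambda_i|y_i|^2:\ y_i\in\partial\Omega,\ \lambda_i\ge0,\ \sum\lambda_i=1,\ \sum\lambda_iy_i=x\Big\}.$$
For $x\in\Omega$, Jensen's inequality and a chord through $x$ and its nearest boundary point give
$$0\le V(x)-|x|^2\le\operatorname{dist}(x,\partial\Omega)\operatorname{diam}\Omega .$$
So $V\in C(\overline\Omega)$, with $V=|x|^2$ on $\partial\Omega$.

Fix $x_0\in\Omega$ and a minimizing combination with positive weights. Write $x_0=\lambda_1y_1+(1-\lambda_1)q$, where $q$ is the weighted mean of the other points. Here $\lambda_1<1$ and $q\ne y_1$, since $x_0\notin\partial\Omega$. Let $\beta$ be an affine function supporting $V$ at $x_0$, and put $G(y)=|y|^2-\beta(y)$.

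Then $G\ge0$ on $\partial\Omega$ and $\sum\lambda_iG(y_i)=0$, so every $G(y_i)$ vanishes. Hence $DG(y_1)$ is normal to $\partial\Omega$, and $G(q)\le0$ by convexity. It follows that
$$DG(y_1)\cdot(q-y_1)=G(q)-|q-y_1|^2<0 ,$$
so $q-y_1$ is transverse to $\partial\Omega$ at $y_1$. By the inverse function theorem, the formula
$$P\big(sy+(1-s)q\big)=s|y|^2+(1-s)V(q),\qquad (s,y)\in(0,1)\times\partial\Omega\ \text{ near }(\lambda_1,y_1),$$
defines a $C^2$ function near $x_0$. Convexity gives $P\ge V$, and minimality of the combination gives $P(x_0)=V(x_0)$. Since $P$ is affine in the direction $y_1-q$ through $x_0$, the nonnegative matrix $D^2P(x_0)$ is singular. Thus $V$ is a roof, and Theorem 1 applies.

**(b)** We may take $\Omega=\{|x|<R\}$, with roof $V=R^2$. Let $\underline u=\varepsilon(R^2-|x|^2)$. As $\varepsilon\to0$, $A[\underline u]\to I$ uniformly, while monotonicity gives $\psi(x,\underline u)\le\underline u\,\psi(x,1)\to0$ uniformly. So $\underline u$ is a subsolution for small $\varepsilon$, and Theorem 1 applies. ∎
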